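# A linear-algebra proof of Dolgachev's Torelli theorem for hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgachev showed that a hyperplane arrangement can be recovered from its logarithmic sheaf if it contains a generic arrangement that does not osculate a rational normal curve. We prove this in about a page, using a presentation of the sheaf and one rank count. The proof includes the generic case, due to Dolgachev–Kapranov and Vallès, which Dolgachev quotes. We also prove the accompanying assertions on openness and moduli, and give two examples showing how they must be read for strictly semistable sheaves.

## 1. Introduction

Let $k$ be an algebraically closed field, let $n\ge2$, and let $E$ be the space of linear forms on $\mathbb P^n$. An *arrangement* $\mathcal A$ is a set of $m$ distinct hyperplanes $H_i=\{f_i=0\}$. We also regard it as the set of points $[f_i]$ in the dual space $\mathbb P(E)$. We say that $\mathcal A$

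- is *essential* if the $f_i$ span $E$;
- is *generic* if any $n+1$ or fewer of the $f_i$ are linearly independent;
- *osculates a rational normal curve* if the points $[f_i]$ lie on a rational normal curve of degree $n$.

The logarithmic sheaf $\mathcal F_{\mathcal A}=\tilde\Omega^1(\mathcal A)$ is the sheaf of rational 1-forms generated locally by the regular forms and the logarithmic differentials of local equations of the $H_i$. This is the description in [CHKS]. The appendix checks directly that it agrees with the definition in [D].

A hyperplane $H$ is *unstable* if $H^{n-1}(H,\mathcal F_{\mathcal A}(-n)|_H)\ne0$. By Serre duality on $H$, this means
$$\operatorname{Hom}(\mathcal F_{\mathcal A},\mathcal O_H)\neq0 .$$
The unstable hyperplanes form a closed subscheme $W(\mathcal A)\subset\mathbb P(E)$, whose equations are recalled in §3. We call $\mathcal A$ *Torelli* if $W(\mathcal A)=\mathcal A$ as sets, and *strongly Torelli* if this holds as schemes.

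**Theorem 1.** *Let $\mathcal A$ be an essential arrangement.*

*(a) If $\mathcal A$ is Torelli and $\mathcal B$ is an essential arrangement with $\mathcal F_{\mathcal B}\cong\mathcal F_{\mathcal A}$, then $\mathcal B=\mathcal A$.*

*(b) If $\mathcal A$ contains a generic arrangement that does not osculate a rational normal curve, then $\mathcal A$ is Torelli.*

**Theorem 2.** *Consider essential arrangements of $m$ hyperplanes.*

*(a) $\mathcal A$ is strongly Torelli if and only if its points lie neither on a rational normal curve nor on a union of two proper linear subspaces $\mathbb P^a\cup\mathbb P^b$ with $a+b=n$. The arrangements in Theorem 1(b) are strongly Torelli.*

*(b) The strongly Torelli arrangements form an open set.*

*(c) If $\mathcal A$ is Torelli and $\mathcal F_{\mathcal A}$ is indecomposable, for instance stable, then $\mathcal A$ is strongly Torelli.*

### Relation to Dolgachev's statement

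An arrangement is called (semi)stable if its sheaf is Gieseker (semi)stable. The main result of [D] is Theorem 5.7 there, together with the paragraph following it. For $m\ge n+2$, it asserts that:

- the Torelli arrangements are open among the semistable ones;
- the map $\mathcal A\mapsto\mathcal F_{\mathcal A}$ to the moduli space of sheaves is injective on them;
- they include the semistable arrangements of Theorem 1(b).

Semistable arrangements are essential (see the remark in §2), so our hypothesis loses nothing. Each of the first two assertions has two readings, and we settle all four.

| Assertion | Stable arrangements | Semistable arrangements |
|---|---|---|
| Injectivity into isomorphism classes | true | true |
| Injectivity into the coarse moduli space | true | false (Example 1) |
| Openness of "$W(\mathcal A)=\mathcal A$ as schemes" | true | true |
| Openness of "$W(\mathcal A)=\mathcal A$ as sets" | true | false (Example 2) |

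Rows one and three are Theorems 1(a) and 2(b), which need no stability hypothesis. For stable arrangements, row two follows from row one, because a stable sheaf is determined by its moduli point. Row four follows from Theorem 2(b) and (c).

### Previous proofs

Dolgachev and Kapranov [DK] proved the Torelli theorem for generic arrangements with $m\ge2n+3$. Vallès [V] removed this bound using unstable hyperplanes, elementary transformations and Schwarzenberger bundles; see also Ancona and Ottaviani [AO]. Dolgachev [D] reduced Theorem 1(b) to Vallès's theorem by a deletion sequence.

Faenzi, Matei and Vallès [FMV] characterized all Torelli arrangements, even non-reduced ones. They use derived direct images and Grothendieck duality to obtain a $2\times n$ matrix of linear forms, and then apply the Kronecker–Weierstrass normal form. Lazarsfeld and Sheridan [LS, Appendix] gave a short deduction of the generic case, for $n\geq 3$, from Green's Strong Castelnuovo Lemma by means of a spectral sequence.

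### What is new

The main contribution is the proof in §2. We read the matrix condition of [FMV, Lemmas 2.8–2.9] directly off the presentation of the sheaf, and then replace the classification of matrix pencils by a rank count. The proof uses no earlier Torelli theorem, induction, derived categories, normal forms or Koszul cohomology.

Several ingredients are known. The presentation appears in [DK] and [D, Theorem 3.1]; we reprove it by looking at poles. Detecting unstable hyperplanes from a presentation is standard [AO, LS]. Obtaining a rational normal curve from a pencil of constant rank is classical.

As far as I know, Theorem 2(a) and (c) and the two examples are new. The lack of a scheme-theoretic Torelli criterion is noted in [FMV, Remark 2.4]. Theorem 2(a) gives one for reduced arrangements and the scheme structure of [AO].

## 2. Proof of Theorem 1

For any arrangement $\mathcal A$, put
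$$U=\Big\{u\in k^m:\sum u_if_i=0\Big\},\qquad V=\Big\{v\in k^m:\sum v_i=0\Big\}.$$
Let $\mathcal G_{\mathcal A}\subset\mathcal F_{\mathcal A}$ be the subsheaf generated by the global forms $d\log(f_i/f_j)$.

**Lemma 1.** *The maps $u\mapsto(u_if_i)_i$ and $v\mapsto\sum v_i\,df_i/f_i$ give an exact sequence*
$$0\to U\otimes\mathcal O(-1)\to V\otimes\mathcal O\to\mathcal G_{\mathcal A}\to0 .$$
*If $\mathcal A$ is essential, then $\mathcal G_{\mathcal A}=\mathcal F_{\mathcal A}$.*

*Proof.* Work with graded modules over $S=\operatorname{Sym}E$. The first map is injective, the second is surjective, and their composite is zero. Suppose that $\sum g_i\,df_i/f_i=0$ with $g_i\in S$. Only the $i$-th term can have a pole along $H_i$, so $g_i=u_if_i$ with $u_i\in S$. Then $\sum u_i\,df_i=0$, which says that $(u_i)\in U\otimes S$. This proves exactness.

If $\mathcal A$ is essential, the charts $\{f_j\ne0\}$ cover $\mathbb P^n$. On such a chart the regular forms are generated by the forms $d(f_i/f_j)=(f_i/f_j)\,d\log(f_i/f_j)$. Hence $\mathcal G_{\mathcal A}=\mathcal F_{\mathcal A}$. ∎

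For a hyperplane $H=\{h=0\}$, let $\pi:E\to E/kh$ be the projection.

**Definition.** $H$ is *special* for $\mathcal A$ if there is a linear map $\varphi:E\to E/kh$, not a scalar multiple of $\pi$, such that $\varphi(f_i)$ and $\pi(f_i)$ are linearly dependent for every $i$.

**Lemma 2.** *Let $\mathcal A$ be essential. Every member of $\mathcal A$ is unstable. A hyperplane outside $\mathcal A$ is unstable if and only if it is special.*

*Proof.* By Lemma 1, a homomorphism $\mathcal F_{\mathcal A}\to\mathcal O_H$ is an element $c\in V^*=k^m/k(1,\dots,1)$ such that
$$\sum_i u_ic_i\,\pi(f_i)=0\quad\text{for all }u\in U. \tag{1}$$
If $H=H_j$, the $j$-th unit vector is a nonzero solution.

In general, (1) says that $f_i\mapsto c_i\pi(f_i)$ extends to a linear map $\varphi:E\to E/kh$. If $H\notin\mathcal A$, all $\pi(f_i)$ are nonzero. The maps so obtained are then exactly those for which $\varphi(f_i)$ and $\pi(f_i)$ are dependent for all $i$. Such a map lies in $k\pi$ if and only if all $c_i$ are equal. ∎

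**Lemma 3.** *Suppose that an essential arrangement has a special hyperplane. Then either its points lie on a rational normal curve, or the $f_i$ lie in a union $E'\cup E''$ of proper subspaces of $E$ with $\dim E'+\dim E''=n+2$.*

*Proof.* Consider the nonzero maps $s\varphi+t\pi:E\to E/kh$, for $(s:t)\in\mathbb P^1$.

Suppose that one of them, $\psi$, has rank $r<n$. Since $\psi(f_i)$ and $\pi(f_i)$ are dependent, either $\psi(f_i)=0$ or $\pi(f_i)\in\operatorname{im}\psi$. So each $f_i$ lies in
$$E'=\ker\psi\qquad\text{or}\qquad E''=\pi^{-1}(\operatorname{im}\psi).$$
These subspaces have dimensions $n+1-r$ and $r+1$. They are proper because $0<r<n$.

Otherwise every $s\varphi+t\pi$ is an $n\times(n+1)$ matrix of rank $n$. Its kernel is spanned by the vector $\gamma(s,t)$ of its signed maximal minors, which are $n+1$ binary forms of degree $n$. Each $f_i$ is killed by some $s\varphi+t\pi$, so it is proportional to some $\gamma(s,t)$. Since the $f_i$ span $E$, the $n+1$ forms are linearly independent. Thus $\gamma$ parametrizes a rational normal curve through all the $[f_i]$. ∎

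**Proof of Theorem 1.** (a) By Lemma 2, $\mathcal B\subset W(\mathcal B)=W(\mathcal A)=\mathcal A$. By Lemma 1, both arrangements have $h^0(\mathcal F_{\mathcal A})+1$ members.

(b) Let $\mathcal B\subset\mathcal A$ be generic and not osculate a rational normal curve. Any $n+2$ or fewer points in general position are projectively equivalent to points of a given rational normal curve. Hence $|\mathcal B|\ge n+3$, and in particular $\mathcal B$ is essential.

A proper subspace of $E$ of dimension $d$ contains at most $d$ of the forms of $\mathcal B$. So neither alternative of Lemma 3 holds for $\mathcal B$, and $\mathcal B$ has no special hyperplane. A hyperplane special for $\mathcal A$ would be special for $\mathcal B$, so $\mathcal A$ has none either. By Lemma 2, $\mathcal A$ is Torelli. ∎

**Remark.** Suppose that $m\ge n+2$ and that the $f_i$ span a space of dimension $r\le n$. By Lemma 1, $\mathcal G_{\mathcal A}$ has slope $(m-r)/(r-1)$. This exceeds the slope $(m-n-1)/n$ of $\mathcal F_{\mathcal A}$. Hence semistable arrangements with $m\ge n+2$ are essential.

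## 3. Proof of Theorem 2

Let $\varepsilon_i\in U^*$ be the $i$-th coordinate function. The solutions of (1) form the kernel of
$$V^*\to U^*\otimes(E/kh),\qquad c\mapsto\sum c_i\,\varepsilon_i\otimes\pi(f_i). \tag{2}$$
As $[h]$ varies, this is a map of vector bundles on $\mathbb P(E)$. The scheme $W(\mathcal A)$ is defined by its minors of size $m-1$.

This is the determinantal structure of [AO, §3], to which [D] refers. There it is written using $U^*\otimes kh\to(U^*\otimes E)/V^*$. Both maps arise from $V^*\oplus(U^*\otimes kh)\to U^*\otimes E$ by cancelling one summand, so they define the same scheme.

**Lemma 4.** *A member of an essential arrangement $\mathcal A$ is an isolated reduced point of $W(\mathcal A)$ if and only if it is not special.*

*Proof.* We show that the Zariski tangent space of $W(\mathcal A)$ at $H_1$ is nonzero if and only if $H_1$ is special.

Write $E=kf_1\oplus Q$, and use the chart $h=f_1-y$, $y\in Q$, of $\mathbb P(E)$. Identify $E/kh$ with $Q$. The projection $\pi_y$ is the identity on $Q$ and sends $f_1$ to $y$. Put $\pi=\pi_0$. If we normalize $c_m=0$, the columns of (2) are
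$$\varepsilon_1\otimes y,\qquad \varepsilon_i\otimes\pi_y(f_i)\quad(2\le i\le m-1).$$
The first column is homogeneous linear in $y$. So the linear part of each minor is obtained by replacing $\pi_y$ with $\pi$ in the other columns. Thus $y$ is a tangent vector exactly when the resulting columns are dependent. Equivalently, there are $c\neq0$ with $c_m=0$ and a linear map $\varphi:E\to Q$ such that
$$\varphi(f_1)=c_1y,\qquad\varphi(f_i)=c_i\pi(f_i)\quad(i\ge2). \tag{3}$$

Note that $\pi(f_1)=0$ and $\pi(f_i)\ne0$ for $i\ge2$. If $y\ne0$, a map as in (3) is nonzero and kills $f_m$. It is therefore not a multiple of $\pi$, and $H_1$ is special.

Conversely, let $\varphi$ make $H_1$ special. Subtract a multiple of $\pi$ so that $\varphi(f_m)=0$. Write $\varphi(f_1)=c_1y$ with $y\ne0$, allowing $c_1=0$. Then (3) holds with $c_m=0$, and $c\ne0$ because $\varphi\neq0$. ∎

By Lemmas 2 and 4, *an essential arrangement is strongly Torelli if and only if it has no special hyperplane.*

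**Proof of Theorem 2.** (a) The last assertion follows from the proof of Theorem 1(b). For the criterion, it remains to prove the converse of Lemma 3.

*If the points lie on a rational normal curve, every point of the curve is special.* Choose coordinates in which the curve is $(s^n,s^{n-1}t,\dots,t^n)$ and the given point is $(0,\dots,0,1)$. Then $\pi$ deletes the last coordinate. Let $\varphi$ delete the first. On the curve, both values are multiples of $(s^{n-1},\dots,t^{n-1})$.

*If the $f_i$ lie in $E'\cup E''$ as in Lemma 3, the point $\mathbb P(E'\cap E'')$ is special.* The $f_i$ span $E$, so $E'+E''=E$, and $E'\cap E''=kh$ is one-dimensional. Then $E/kh=E'/kh\oplus E''/kh$, with both summands nonzero. Let $\varphi$ be $\pi$ followed by the projection onto the first summand.

(b) The conditions $\varphi(f_i)\wedge\pi(f_i)=0$ are linear equations in $\varphi$. In local trivializations, their coefficients are regular functions of $(H_1,\dots,H_m,H)$. They always have the solution $\pi$, and $H$ is special exactly when the solution space has dimension at least two. This is a closed condition. Since $\mathbb P(E)$ is complete, the arrangements having a special hyperplane form a closed set.

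(c) Suppose that $\mathcal A$ is Torelli but not strongly Torelli. It then has a special hyperplane, and by Lemma 2 all its special hyperplanes belong to $\mathcal A$. By the proof of (a), its points cannot lie on a rational normal curve. So they lie in $E'\cup E''$ as in Lemma 3, and the special point $[h]=\mathbb P(E'\cap E'')$ belongs to $\mathcal A$.

Put $\mathcal A'=\mathcal A\cap\mathbb P(E')$ and $\mathcal A''=\mathcal A\cap\mathbb P(E'')$. The forms $d\log(f_i/h)$ generate $\mathcal F_{\mathcal A}$, so $\mathcal F_{\mathcal A}=\mathcal G_{\mathcal A'}+\mathcal G_{\mathcal A''}$. The two terms have ranks at most $\dim E'-1$ and $\dim E''-1$, which are positive and add up to $n$. As $\mathcal F_{\mathcal A}$ is torsion-free of rank $n$, both bounds are attained and
$$\mathcal F_{\mathcal A}=\mathcal G_{\mathcal A'}\oplus\mathcal G_{\mathcal A''}. \tag{4}$$
So $\mathcal F_{\mathcal A}$ is decomposable. ∎

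## 4. Two strictly semistable examples

This section justifies the two negative entries in the table and is not used above. We use the following standard facts [HL].

- An extension of two stable sheaves with the same reduced Hilbert polynomial is semistable.
- The moduli point of such an extension depends only on the two stable sheaves.
- Semistability is open in flat families.

**Example 1: distinct Torelli arrangements with the same moduli point.** In $\mathbb P^2$, fix a generic arrangement of six lines $H_1,H_2,H_6,\dots,H_9$ whose dual points are not on a conic. Add any three further lines $H_3,H_4,H_5$ through $p=H_1\cap H_2$. The resulting arrangement $\mathcal A$ is Torelli by Theorem 1, and strongly Torelli by Theorem 2.

Choose coordinates $x,y,z$ with $p=(0:0:1)$, and scale $f_6,\dots,f_9$ so that their $z$-coefficients are $1$. Let $\mathcal P=\{H_1,\dots,H_5\}$. The forms generating $\mathcal G_{\mathcal P}$ can be written as
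$$q(x,y)\,\frac{x\,dy-y\,dx}{f_1\cdots f_5},\qquad \deg q=3.$$
They span a four-dimensional space, so every binary cubic $q$ occurs. Thus $\mathcal G_{\mathcal P}\cong\mathcal I_p^3(3)$.

Divide the presentation of $\mathcal F_{\mathcal A}$ by that of $\mathcal G_{\mathcal P}$, by projecting to the last four coordinates. This shows that $\mathcal N=\mathcal F_{\mathcal A}/\mathcal G_{\mathcal P}$ is the cokernel of
$$\Big\{(u_6,\dots,u_9):\sum u_i=0\Big\}\otimes\mathcal O(-1)\to\mathcal O^4,\qquad u\mapsto(u_if_i).$$
A relation $\sum_{i\ge6}g_i/f_i=0$ forces $g_i=u_if_i$ with $\sum u_i=0$. So $\mathcal N$ is the subsheaf of $\mathcal O(3)$ generated by the four cubics $f_6f_7f_8f_9/f_i$.

Both $\mathcal G_{\mathcal P}$ and $\mathcal N$ are torsion-free of rank one, hence stable. Both are cokernels of injections $\mathcal O(-1)^3\to\mathcal O^4$, so they have the same Hilbert polynomial. Hence $\mathcal F_{\mathcal A}$ is semistable, with the moduli point of $\mathcal I_p^3(3)\oplus\mathcal N$. This point does not depend on $H_3,H_4,H_5$.

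**Example 2: the set-theoretic condition is not open.** Let $n=4$, and write $E=E'+E''$ with $\dim E'=\dim E''=3$ and $E'\cap E''=kh$. Choose six-point sets $\mathcal A'\subset\mathbb P(E')$ and $\mathcal A''\subset\mathbb P(E'')$, each containing $[h]$, having no three collinear points, and not lying on a conic. Put $\mathcal A=\mathcal A'\cup\mathcal A''$. The decomposition (4) holds by the same argument as before.

*$\mathcal A$ is semistable.* Both summands in (4) are cokernels of injections $\mathcal O(-1)^3\to\mathcal O^5$. On a general plane, each restricts to the logarithmic bundle $\mathcal E$ of six generic lines. This bundle has rank $2$, $c_1=3$ and $H^0(\mathcal E(-1))=0$, so it is slope-stable. Hence both summands are stable, with the same Hilbert polynomial.

*$\mathcal A$ is Torelli.* Let $L=\{g=0\}$ be unstable, say $\operatorname{Hom}(\mathcal G_{\mathcal A'},\mathcal O_L)\ne0$. By Lemma 1 there is a nonconstant $c$ with $\sum u_ic_if_i\in kg\cap E'$ for all relations $u$ of $\mathcal A'$. View $\mathcal A'$ as a plane arrangement, which is Torelli by Theorem 1. If $g\notin E'$, then (1) would make every line unstable for $\mathcal A'$. So $g\in E'$. Then $[g]$ is unstable for $\mathcal A'$, and therefore $[g]\in\mathcal A'$.

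Now move the member $[h]$ along a line in $\mathbb P(E')$, keeping the other ten fixed. By Lemma 1 the sheaves form a flat family, so the general arrangement in the family is semistable. Its forms still lie in $E'\cup E''$, so $[h]$ is still special, but it is no longer a member. By Lemma 2, this arrangement is not Torelli. Thus $\mathcal A$ is a limit of semistable non-Torelli arrangements.

## Appendix. Agreement with Dolgachev's definition

Assume $\operatorname{char}k=0$, as in [D]. Work on an affine chart with coordinate ring $R$ and fraction field $K$. Let $f=\prod f_i$ be the equation of $D=\bigcup H_i$ there, omitting a member at infinity. Let $\Theta(\log D)$ and $J$ be the kernel and image of
$$\operatorname{Der}_kR\to K/R,\qquad\theta\mapsto\theta(f)/f=\sum\theta(f_i)/f_i .$$
Put $C=f^{-1}\mathfrak c/R$, where $\mathfrak c\subset R$ is the adjoint ideal of $D$. In [D, Definition 2.5], the sheaf is the kernel of the composite
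$$\Theta(\log D)^*\xrightarrow{\ \delta\ }\operatorname{Ext}^1(J,R)\to\operatorname{Ext}^2(C/J,R).$$
Equivalently, it is the preimage under $\delta$ of the image of $\operatorname{Ext}^1(C,R)$. The kernel of $\delta$ is $\Omega^1_R$.

The normalization $\prod R/(f_i)$ of $R/(f)$ is smooth, so $\mathfrak c/(f)$ is its conductor [L, §9.3.E]. The $i$-th component of an element of the conductor lies in $R/(f)$ and vanishes on every $H_j$ with $j\neq i$. It is therefore a multiple of $f/f_i$. Conversely, each $f/f_i$ lies in the conductor. Hence $C=\bigoplus f_i^{-1}R/R$.

For a torsion module $T$ we have $\operatorname{Ext}^1(T,R)=\operatorname{Hom}(T,K/R)$. In these terms, $\operatorname{Ext}^1(C,R)$ is generated by the projections $p_i:C\to f_i^{-1}R/R$. Up to sign, $\delta(\omega)$ is the map $\theta(f)/f\mapsto\omega(\theta)$. The form $df_i/f_i$ lies in $\Theta(\log D)^*$, and $\delta(df_i/f_i)=\pm p_i|_J$. So the preimage is $\Omega_R^1+\sum R\,df_i/f_i$, as claimed.

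## References

Numbered statements in [D] and [FMV] refer to the arXiv versions.

[AO] V. Ancona, G. Ottaviani, *Unstable hyperplanes for Steiner bundles and multidimensional matrices*, Adv. Geom. 1 (2001), 165–192.

[CHKS] F. Catanese, S. Hoşten, A. Khetan, B. Sturmfels, *The maximum likelihood degree*, Amer. J. Math. 128 (2006), 671–697.

[D] I. Dolgachev, *Logarithmic sheaves attached to arrangements of hyperplanes*, J. Math. Kyoto Univ. 47 (2007), 35–64; arXiv:math/0508044.

[DK] I. Dolgachev, M. Kapranov, *Arrangements of hyperplanes and vector bundles on $\mathbb P^n$*, Duke Math. J. 71 (1993), 633–664.

[FMV] D. Faenzi, D. Matei, J. Vallès, *Hyperplane arrangements of Torelli type*, Compositio Math. 149 (2013), 309–332; arXiv:1011.4611.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, Vieweg, 1997.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

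[LS] R. Lazarsfeld, J. Sheridan, *Torelli theorems for some Steiner bundles*, Math. Z. 306 (2024), article 19; arXiv:2208.13824.

[V] J. Vallès, *Nombre maximal d'hyperplans instables pour un fibré de Steiner*, Math. Z. 233 (2000), 507–514.
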